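\documentclass[a4paper]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\jap}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Global regularity for the space-homogeneous Boltzmann equation with very soft potentials beyond the Fisher information threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the homogeneous Boltzmann equation in $\R^3$ has global smooth solutions when $s\in(0,1/2)$ and $-2-\eps\le\gamma+2s\le-2$, for every kernel that makes the Fisher information decrease. The margin $\eps>0$ does not depend on the initial data. For $\gamma+2s<-2$, the mass, energy, entropy and Fisher information are all supercritical.
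\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study non-negative solutions $f=f(t,v)$, $v\in\R^3$, of
\begin{equation}\label{e:boltz}
\partial_tf=Q(f,f),\qquad Q(f,f)(v)=\iint_{\R^3\times S^2}\big(f(v')f(w')-f(v)f(w)\big)\,|v-w|^\gamma\, b(\cos\theta)\dd w\dd\sigma,
\end{equation}
where
\[
v'=\frac{v+w}2+\frac{|v-w|}2\sigma,\qquad w'=v+w-v',\qquad \cos\theta=\frac{v-w}{|v-w|}\cdot\sigma .
\]
Here $\gamma>-3$, and there are $s\in(0,1)$ and $C_b\ge1$ such that
\begin{equation}\label{e:b}
C_b^{-1}\le \sin(\theta/2)^{2+2s}\,b(\cos\theta)\le C_b .
\end{equation}
Throughout the paper we write
\[ a=-(\gamma+2s). \]
The potential is called very soft when $a>0$. In this regime a solution stays smooth as long as a weighted $L^p$ norm is bounded, for some $p$ larger than the critical exponent $3/(3-a)$.

F.~Golse, C.~Imbert and L.~Silvestre \cite{GIS} used the entropy to bound the dimension of the set of singular times. C.~Imbert, L.~Silvestre and C.~Villani \cite{ISV} then proved that the Fisher information $I(f)=\int|\nabla f|^2/f$ decreases for a large class of kernels. This bounds $f$ in $L^3$ and excludes blow-up when $a<2$.

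If $s<1/2$, the exponent $a$ can exceed $2$, and the problem is supercritical again. Indeed, the scaling $\lambda^{3-a}f(\lambda^{2s}t,\lambda v)$ preserves both the equation and the size of the diffusion coefficient $f\ast|\cdot|^{-a}$. It multiplies the mass by $\lambda^{-a}$ and the Fisher information by $\lambda^{2-a}$. We show that global regularity nevertheless continues past $a=2$.

\subsection{Smooth solutions}

\begin{defi}[Smooth solutions]
A \emph{smooth solution} on an interval $J$ is a solution $f\ge0$, $f\not\equiv0$, of \eqref{e:boltz} which is $C^1$ from $J$ to the Schwartz space.
\end{defi}

Smooth solutions conserve mass and energy, and their entropy decreases. By \emph{hydrodynamical bounds} we mean a lower bound on the mass together with upper bounds on mass, energy and entropy. We say that the kernel satisfies (F) if
\begin{equation}
t\mapsto I(f(t))\text{ is non-increasing for every positive smooth solution.}\tag{F}
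\end{equation}
By \cite{ISV}, this holds for all $\gamma\in(-3,0)$ if, for instance, $b$ is the kernel of the fractional Laplacian on the sphere; see Theorem~\ref{t:isv}.

\subsection{Main result}

\begin{thm}[Global regularity]\label{t:main}
Let $s\in(0,1/2)$ and let $b$ satisfy \eqref{e:b}. There is $\eps\in(0,1-2s)$, depending only on $s$ and $C_b$, with the following property. Assume that
\[ -2-\eps\le\gamma+2s\le-2 \]
and that \textup{(F)} holds. Let $\fin\ge0$, $\fin\not\equiv0$, be such that $\jap v^q\fin$ is bounded for every $q$. Then \eqref{e:boltz} has a solution with initial data $\fin$ which is smooth on $(0,+\infty)$.
\end{thm}

It follows from a regularity criterion that lies below the critical scaling by a fixed power. This criterion does not use (F).

\begin{thm}[Supercritical criterion for boundedness]\label{t:crit}
Let $s\in(0,1/2)$ and let $b$ satisfy \eqref{e:b}. There is $\eps\in(0,1-2s)$, depending only on $s$ and $C_b$, with the following property. Let $1\le a\le2+\eps$ and $T<+\infty$. Let $f$ be a smooth solution on $[0,T)$ such that, for some $N>0$,
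\begin{equation}\label{e:morrey}
\int_{B_r(y)}f(t,v)\dd v\le N r^{a-\eps}\qquad\text{for all }t\in[0,T),\ y\in\R^3,\ r>0 .
\end{equation}
Then all the moments of $f$ are bounded on $[0,T)$, and $f\le C$ in $[t_0,T)\times\R^3$ for every $t_0\in(0,T)$. The constant $C$ depends only on $s$, $C_b$, $N$, $t_0$, $T$, the hydrodynamical bounds and one moment of $f(0)$.
\end{thm}

\begin{rem}
Condition \eqref{e:morrey} holds if $f$ is bounded in $L^p$ with $p=\frac3{3-a+\eps}$. This is strictly less than the critical exponent $\frac3{3-a}$. No smallness is required of $N$.
\end{rem}

\begin{rem}
Theorem~\ref{t:main} does not settle the whole supercritical range $2<a<3-2s$. The number $\eps$ comes in part from a compactness argument and we do not compute it. Kernels derived from inverse power laws have $a<1$ and are already covered by \cite{ISV}.
\end{rem}

\begin{rem}
In the arXiv version of \cite{ISV}, the global existence theorem is worded without the restriction $\gamma+2s>-2$. It is deduced from the $L^3$ bound and the continuation criterion recalled in Theorem~\ref{t:hst} below. That deduction requires $3>3/(3-a)$, that is, $a<2$.
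\end{rem}

The known criteria compare the nonlinear term with the diffusion provided by the hydrodynamical bounds. We use instead the diffusion that the solution creates as it concentrates. Near a point $y$ and at scale $R$, the strength of the diffusion is roughly
\[
A(R)\approx\int_R^\infty\frac{M(L)}{L^{a}}\,\frac{\dd L}{L},\qquad M(L)=\int_{B_L(y)}f .
\]
The strength of the nonlinearity is $M(R)/R^a\approx-RA'(R)$. We prove that if their ratio is below a universal number $\delta$ at a single scale, then $f$ satisfies a subcritical bound at $y$ (Proposition~\ref{p:local}). If this never happens, $A(R)$ grows at least like $R^{-\delta}$, and \eqref{e:morrey} forbids it when $\eps<\delta$.

The difficulty is to make $\delta$ independent of the solution. A ball of small mass may contain arbitrarily concentrated clusters. When $\gamma<-2$, their internal collisions contribute an unbounded term $\iint f(v)f(w)|v-w|^{\gamma+2}$ to the weak formulation. We avoid this term by testing the equation against truncated paraboloids $(r^2-|v-y|^2)_+$. By the conservation laws, only collisions across the sphere $|v-y|=r$ contribute. At a radius where the resulting function of $r$ touches a smooth barrier from below, little mass lies near this sphere (Lemma~\ref{l:contact}).

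A second difficulty is that the diffusion may act only in two directions. In that case we show that $f$ spreads along a plane, and that the mass near this plane supplies the missing direction (Lemma~\ref{l:rigid}).

\subsection{Review of literature}

Weak solutions for very soft potentials were constructed by C.~Villani \cite{Vil}. L.~Silvestre \cite{Sil} proved by a maximum principle that a subcritical $L^p$ bound implies an $L^\infty$ bound, and the last step of our proof is an adaptation of his. Local existence and continuation are due to C.~Henderson, S.~Snelson and A.~Tarfulea \cite{HST1,HST2}. Well-posedness at the critical scaling, for inverse power laws, is studied in \cite{DGJ}. Partial regularity in time was proved in \cite{GGIV} for the Landau equation and in \cite{GIS} for $\gamma\in[-4s,-2s)$. The monotonicity of the Fisher information for singular potentials was discovered by N.~Guillen and L.~Silvestre \cite{GS} for the Landau equation.

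For equations of fluid mechanics, the critical threshold has been crossed by a logarithm \cite{Tao}, or by a power that depends on the size of the data \cite{CZV,CH}. In Theorem~\ref{t:main} the power is the same for all data.

Some of our tools have precedents. Truncated energies serve as test functions in the work of M.~Escobedo and J.~J.~L.~Vel\'azquez \cite{EV} on the isotropic Nordheim equation. M.~Gualdani and N.~Guillen used barriers for the mass function of radial solutions of Landau-type equations \cite{GG16}, and they compared the reaction term with the self-generated diffusion in \cite{GG19}. Deducing regularity from smallness at one scale is the scheme of \cite{CKN}.

\paragraph{Organisation of the article.}
Section~\ref{s:prelim} recalls the results that we quote and describes the jumps caused by one collision partner. Section~\ref{s:contact} contains the estimate at contact points. It is used in Section~\ref{s:persist} to show that mass moves slowly, and in Section~\ref{s:local} to prove the local regularity criterion. The two theorems are proved in Section~\ref{s:global}.

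\paragraph{Notation.}
We write $\jap v=(1+|v|^2)^{1/2}$ and $B_r=B_r(0)$. From Subsection~\ref{ss:jumps} on, we assume $s<1/2$ and
\begin{equation}\label{e:param}
0<\eta\le\eta_0:=\min\Big(\frac{s^2}8,\frac{1-2s}2\Big),\qquad 1\le a\le2+\eta,\qquad \beta=a+\eta .
\end{equation}
The number $\eta$ is fixed in Section~\ref{s:local}. These conditions imply
\[ \gamma+1<0,\qquad \gamma+3\ge\frac{1-2s}2,\qquad \beta\le2+s<3 . \]
Unless otherwise stated, the positive constants $c,C$ and those implicit in $\simeq$ depend only on $s$ and $C_b$. The constants $c_\eta,C_\eta$ may also depend on $\eta$.

\section{Preliminaries}\label{s:prelim}

\subsection{Known results}

The operator $Q(f,f)$ depends on $b$ only through $b(\cos\theta)+b(-\cos\theta)$. The different conventions for $b$ in the references are therefore equivalent.

\begin{thm}[Local existence and continuation -- \cite{HST1,HST2}, see {\cite[Theorem~2.1]{ISV}}]\label{t:hst}
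Let $a>0$ and let $\fin$ be as in Theorem~\ref{t:main}. There are $T_*\in(0,+\infty]$ and a solution with initial data $\fin$ which is positive and smooth on $(0,T_*)$. If $T_*$ is finite and $p>3/(3-a)$, then $\int\jap v^{1+\frac{3a}{2s}}f^p(t,v)\dd v$ is unbounded as $t\to T_*$.
\end{thm}

\begin{thm}[Fisher information -- {\cite[Theorem~1.2 and Subsections~1.2, 1.3, 2.2]{ISV}}]\label{t:isv}
Positive smooth solutions have finite Fisher information. Let $b_0$ be a positive multiple of the kernel of $(-\Delta_{S^2})^s$. If $b_0\le b\le\frac43b_0$ and $|\gamma|<3$, then \textup{(F)} holds.
\end{thm}

Indeed, (F) is proved in \cite{ISV} whenever $|\gamma|\le2\sqrt{\Lambda_b}$, where $\Lambda_b$ is the best constant in a functional inequality on the sphere. It is also shown there that $\Lambda_{b_0}\ge3$, and the comparison of kernels gives $\Lambda_b\ge\frac34\Lambda_{b_0}$.

\begin{lem}[Cancellation and non-degeneracy -- \cite{ADVW,Sil}, see {\cite[Lemmas~2.2 and 2.4]{GIS}}]\label{l:cone}
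There is a kernel $K\ge0$, depending on $f$, such that
\[
Q(f,f)(v)=\int\big(f(v')-f(v)\big)K(v,v')\dd v'+c_c\,f(v)\,(f\ast|\cdot|^\gamma)(v),
\]
where $c_c$ depends only on $b$ and $\gamma$. For every $v$ there is a cone $\mathcal C(v)$ with vertex $v$ such that
\[
K(v,v')\ge\lambda_0\jap v^{1-a}|v'-v|^{-3-2s}\ \text{ on }\mathcal C(v),\qquad |\mathcal C(v)\cap B_r(v)|\ge\lambda_0\jap v^{-1}r^3 .
\]
The constant $\lambda_0>0$ depends only on the collision kernel and the hydrodynamical bounds.
\end{lem}

\subsection{Jump measures}\label{ss:jumps}

In the weak formulation we replace $b$ with $\tilde b(\cos\theta)=(b(\cos\theta)+b(-\cos\theta))\un_{\{\theta\le\pi/2\}}$. All collisions then satisfy $|v-w|\le\sqrt2\,|v'-w|$.

For $z\ne0$, let $S_z$ be the sphere with diameter $[0,z]$, and let $\dd S$ be its area measure. Let $k_z$ be the image of $|z|^\gamma\,\tilde b(-\sigma\cdot z/|z|)\dd\sigma$ under the map $\sigma\mapsto h=(z+|z|\sigma)/2$. If $z=w-v$, then $v'=v+h$ and $|h|=|z|\sin(\theta/2)$. By \eqref{e:b},
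\begin{equation}\label{e:k}
k_z(\mathrm{d}h)\simeq|z|^{-a}\,|h|^{-2-2s}\,\un_{\{|h|\le|z|/\sqrt2\}}\dd S(h)\quad\text{on }S_z .
\end{equation}
The cap $S_z\cap B_H$ has area $\pi H^2$ when $H\le|z|$. Since $2s<1$, it follows that
\begin{equation}\label{e:kint}
\int_{|h|\le H}|h|\,k_z(\mathrm{d}h)\le C|z|^{-a}H^{1-2s},\qquad
\int_{|h|>1}k_z(\mathrm{d}h)\le C|z|^{-a},\qquad
\int|h|\,k_z(\mathrm{d}h)\le C|z|^{\gamma+1}.
\end{equation}
If $\phi$ is locally Lipschitz with polynomially bounded gradient, every smooth solution satisfies
\begin{equation}\label{e:weak}
\frac{\mathrm{d}}{\mathrm{d}t}\int f\phi\dd v=\iint f(v)f(w)\,\mathcal L_{w-v}\phi(v)\dd v\dd w,\qquad
\mathcal L_z\phi(v):=\int\big(\phi(v+h)-\phi(v)\big)k_z(\mathrm{d}h).
\end{equation}
The integrals converge absolutely by \eqref{e:kint}. Our basic test function is the $2$-Lipschitz function
\[ \varphi(v)=(1-|v|^2)_+ . \]

\begin{lem}[Distant partners]\label{l:far}
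Let $|w|\ge4$. For $z=w$ and for $z=w-v$, we have
\begin{equation}\label{e:far1}
\int|\varphi(v+h)-\varphi(v)|\,k_z(\mathrm{d}h)\le C|w|^{-a}\jap v^{-2-2s}.
\end{equation}
If moreover $|v|\le|w|/2$, then
\begin{equation}\label{e:far2}
|\mathcal L_{w-v}\varphi(v)-\mathcal L_w\varphi(v)|\le C|v|\,|w|^\gamma .
\end{equation}
\end{lem}

\begin{proof}
If $|v|\le2$, then $|z|\ge|w|/2$, and \eqref{e:far1} follows from \eqref{e:kint}. If $|v|>2$, only the $h\in S_z$ with $|v+h|<1$ contribute. They form a set of area at most $4\pi$, on which $|h|\ge|v|/2$. If this set is not empty and $z=w-v$, then $|z|\ge|z-h|\ge|w|-1$. So \eqref{e:far1} follows from \eqref{e:k}.

For \eqref{e:far2}, let $\lambda=|w-v|/|w|$. Choose a rotation $O$ such that $\lambda Ow=w-v$ and $\|O-\mathrm{Id}\|\le C|v|/|w|$. The measure $k_{w-v}$ is the image of $\lambda^\gamma k_w$ under $\lambda O$. Hence the left-hand side of \eqref{e:far2} is at most $C\frac{|v|}{|w|}\int|h|\,k_w(\mathrm{d}h)$, and we conclude with \eqref{e:kint}.
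\end{proof}

\subsection{Local masses}

For a smooth solution we define
\begin{align*}
M(t,y,r)&=\int_{B_r(y)}f\dd v, &
\Psi(t,y,r)&=\int f\,\big(r^2-|v-y|^2\big)_+\dd v,\\
U(t,y,r)&=\int f\,\Big\langle\frac{v-y}r\Big\rangle^{-\beta}\dd v, &
A(t,y,R)&=\int_R^\infty U(t,y,L)\,L^{-a-1}\dd L .
\end{align*}
We omit the variables that are fixed. The following relations are immediate:
\begin{gather}
\partial_r\Psi=2rM,\qquad \Psi(r)\le r^2M(r),\qquad 3r^2M(r)\le\Psi(2r),\label{e:psiM}\\
M\le3U,\qquad U(r)\le U(\lambda r)\le\lambda^\beta U(r)\quad\text{for }\lambda\ge1 .\label{e:U}
\end{gather}
Integrating in $L$ first and using $\beta-a=\eta$, we also get
\begin{equation}\label{e:A}
c_\eta\,A(R)\le\int\frac{f(v)\dd v}{\max(R,|v-y|)^a}=a\int_R^\infty M(L)\,L^{-a-1}\dd L\le C\,A(R).
\end{equation}

\section{Estimate at contact points}\label{s:contact}

\begin{defi}[Profiles]
A \emph{profile} is a positive $C^2$ function $\Omega$ on $(0,+\infty)$ such that
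\[ 0\le r\,\Omega'(r)\le(2+\beta)\,\Omega(r)\qquad\text{and}\qquad r^2|\Omega''(r)|\le25\,\Omega(r). \]
\end{defi}

The function $r^{2+\beta}$ is a profile. So is $r^2\jap{x/r}^{-\beta}$ for every $x$, and hence so is $r^2U(t,y,r)$.

The next lemma says that at a contact point, $Q$ acts like a translation invariant jump operator, up to an error controlled by the local mass.

\begin{lem}[Contact estimate]\label{l:contact}
Let $f$ be a smooth solution, $\Omega$ a profile and $\rho>0$. Assume that $\Psi(t,y,r')\le\Omega(r'+\rho)$ for all $r'>0$, with equality at $r'=r$. Set
\[
m=\frac{\Psi(t,y,r)}{r^2},\qquad \mu(\mathrm{d}v)=\frac{r^3}m\,f(t,y+rv)\dd v,\qquad P(x)=\int\varphi(v-x)\,\mu(\mathrm{d}v),
\]
and
\[
\mathcal A=\int_{|w|\ge4}|w|^{-a}\mu(\mathrm{d}w),\qquad
\mathcal J=\int_{|w|\ge4}\int\big(P(-h)-1\big)\,k_w(\mathrm{d}h)\,\mu(\mathrm{d}w).
\]
Then $\rho\le2r$. Moreover, there is $C_0$, depending only on $s$ and $C_b$, such that
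\begin{gather}
\mu(B_L)\le C_0L^\beta\quad\text{for }L\ge1,\label{e:growth}\\
\left|\frac1{m\,r^\gamma}\,\frac{\partial_t\Psi}{\Psi}(t,y,r)-\mathcal J\right|\le C_0,\qquad |\mathcal J|\le C_0\,\mathcal A .\label{e:contact}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{e:psiM}, $r\partial_r\Psi\ge2\Psi$. At the contact point this gives $2\le(2+\beta)\frac r{r+\rho}$, so $\rho\le2r$.

Let $\omega(x)=\Omega(rx+\rho)/\Omega(r+\rho)$. The assumption reads
\begin{equation}\label{e:touch}
\int(x^2-|v|^2)_+\,\mu(\mathrm{d}v)\le\omega(x)\quad\text{for all }x>0,\qquad P(0)=\omega(1)=1 .
\end{equation}
We have $\omega(x)\le x^{2+\beta}$ for $x\ge1$, and $\|\omega\|_{C^2([1/2,2])}\le C$. Taking $x=2L$ in \eqref{e:touch} gives \eqref{e:growth}. By \eqref{e:weak} and scaling,
\[
\frac1{m\,r^\gamma}\,\frac{\partial_t\Psi}\Psi=\iint\mathcal L_{w-v}\varphi(v)\,\mu(\mathrm{d}v)\,\mu(\mathrm{d}w).
\]
The integrand vanishes if $|v-w|\le1$ and $|w|\ge4$. We split the rest into three regions.

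\paragraph{Close pairs: $|v-w|\le1$.}
We first bound the mass near the unit sphere. For $0<\xi\le3/4$, apply \eqref{e:touch} with $x^2=1+\xi$ and $x^2=1-\xi$, and subtract twice the equality at $x=1$. This gives
\[
\int\big(\xi-\big||v|^2-1\big|\big)_+\,\mu(\mathrm{d}v)\le\omega(\sqrt{1+\xi})+\omega(\sqrt{1-\xi})-2\omega(1)\le C\xi^2 .
\]
Together with \eqref{e:growth}, it implies
\begin{equation}\label{e:shell}
\mu\big(\big\{\big||v|-1\big|\le\xi\big\}\big)\le C\xi\qquad\text{for }0<\xi\le1 .
\end{equation}
By symmetry in $(v,w)$, the contribution of the close pairs is
\[
\frac12\iint_{|v-w|\le1}|v-w|^\gamma\int_{S^2}\tilde b\,\big[\varphi(v')+\varphi(w')-\varphi(v)-\varphi(w)\big]\dd\sigma\,\mu(\mathrm{d}v)\,\mu(\mathrm{d}w).
\]
The bracket vanishes if the four velocities all lie outside $B_1$. By conservation of energy, it also vanishes if they all lie in $B_1$. In the remaining case, $v$ and $w$ are both within distance $|v-w|$ of the unit sphere, and the bracket is at most $4|v-w|\sin(\theta/2)$ in absolute value. We sum over the regions $2^{-j-1}<|v-w|\le2^{-j}$ and use \eqref{e:shell}. The contribution is bounded by
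\[ C\sum_{j\ge0}2^{-j(\gamma+1)}\,2^{-2j}\le C, \]
because $\gamma+3\ge(1-2s)/2$.

\paragraph{Intermediate pairs: $|v-w|>1$ and $|w|<4$.}
Here $|\mathcal L_{w-v}\varphi(v)|\le C$ by \eqref{e:kint}. The integrand vanishes unless $v$ or some $v'$ lies in $B_1$. Since $|v-w|\le\sqrt2|v'-w|$, this forces $v\in B_{12}$. The contribution is at most $C\mu(B_{12})^2\le C$.

\paragraph{Distant partners: $|w|\ge4$.}
We replace $\mathcal L_{w-v}$ with $\mathcal L_w$. We use \eqref{e:far2} for $|v|\le|w|^{s/4}$ and \eqref{e:far1} for the other $v$. By \eqref{e:growth} and $\beta\le2+s$,
\[
\int|\mathcal L_{w-v}\varphi(v)-\mathcal L_w\varphi(v)|\,\mu(\mathrm{d}v)\le C|w|^{-a-2s+\frac s4(1+\beta)}+C|w|^{-a-\frac s4(2+2s-\beta)}\le C|w|^{-a-\frac{s^2}4}.
\]
The integral of the right-hand side with respect to $\mu$ over $|w|\ge4$ is at most $C$, since $\beta\le a+s^2/8$. Finally,
\[ \int\mathcal L_w\varphi(v)\,\mu(\mathrm{d}v)=\int\big(P(-h)-1\big)k_w(\mathrm{d}h), \]
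and this quantity is at most $C|w|^{-a}$ in absolute value, by \eqref{e:far1} and \eqref{e:growth}. This proves \eqref{e:contact}.
\end{proof}

\section{Persistence of mass}\label{s:persist}

The bounds in \eqref{e:contact} are two-sided, so they can be used backward in time as well as forward.

\begin{lem}[Persistence]\label{l:persist}
There is $\tau\in(0,1]$, depending only on $s$, $C_b$ and $\eta$, with the following property. Let $f$ be a smooth solution on $J$, $y\in\R^3$ and $R>0$. If $t_0,t\in J$ and $|t-t_0|\le\tau R^{2s}/A(t_0,y,R)$, then
\begin{gather}
M(t,y,L)\le C\,U(t_0,y,L)\quad\text{for all }L\ge R,\label{e:persM}\\
c_\eta\,A(t_0,y,R)\le A(t,y,R)\le C_\eta\,A(t_0,y,R).\label{e:persA}
\end{gather}
\end{lem}

\begin{proof}
We omit $y$. Let $A_0=A(t_0,R)$ and $\lambda=C_*A_0R^{-2s}$, with $C_*$ to be chosen. We claim that for $t\in J$ with $\lambda|t-t_0|\le1$ and for all $r\ge0$,
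\begin{equation}\label{e:claim}
\Psi(t,r)<4e^{\lambda|t-t_0|}\,(r+R)^2\,U(t_0,r+R).
\end{equation}
This is true at $t=t_0$ by \eqref{e:psiM} and \eqref{e:U}. By conservation of mass, it is also true for small $r$ and for large $r$, uniformly in $t$. If it fails, there is a time $t$ closest to $t_0$ at which equality holds for some $r>0$. At that point $|\partial_t\Psi|\ge\lambda\Psi$.

Lemma~\ref{l:contact} applies there with $\rho=R$. In particular $r\ge R/2$, and therefore
\[ m\,r^{-a}\le C\,U(t_0,r+R)\,(r+R)^{-a}\le CA_0 , \]
since $U$ increases with the radius. The non-strict form of \eqref{e:claim} holds at time $t$, and it implies \eqref{e:persM} by \eqref{e:psiM} and \eqref{e:U}. With \eqref{e:A} we deduce
\[ m\,r^{-a}\mathcal A=\int_{|w-y|\ge4r}f(t,w)\,|w-y|^{-a}\dd w\le a\int_R^\infty M(t,L)L^{-a-1}\dd L\le CA_0 . \]
Now \eqref{e:contact} gives $|\partial_t\Psi|\le C_0\,m\,r^{-a-2s}(1+\mathcal A)\Psi\le CA_0R^{-2s}\Psi$, with $C$ independent of $C_*$. This is a contradiction if $C_*>C$.

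The claim is proved. It gives \eqref{e:persM}, and then $A(t,R)\le C_\eta A_0$ by \eqref{e:A}. We may assume $C_*,C_\eta\ge1$, and we take $\tau=1/(C_*C_\eta)$. Then $|t-t_0|\le R^{2s}/(C_*A(t,R))$, so the roles of $t$ and $t_0$ can be exchanged. This yields the lower bound in \eqref{e:persA}.
\end{proof}

\section{A criterion for local regularity}\label{s:local}

\subsection{A rigidity lemma}

A very distant partner $w$ only produces jumps that are almost orthogonal to $w$. The following lemma is what replaces a lower bound on the ellipticity in all directions.

\begin{lem}[Rigidity]\label{l:rigid}
For every $C_1>0$ there is $\eta\in(0,\eta_0]$, depending only on $C_1$, $s$ and $C_b$, with the following property. Let $1\le a\le2+\eta$, let $\mu$ be a non-negative measure on $\R^3$, and let $P(x)=\int\varphi(v-x)\mu(\mathrm{d}v)$. Assume that
\[
\mu(B_L)\le C_1L^{a+\eta}\ \text{ for }L\ge1\qquad\text{and}\qquad\int_{|w|\ge4}\int\big(1-P(-h)\big)_+\,k_w(\mathrm{d}h)\,\mu(\mathrm{d}w)\le C_1 .
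\]
Then $\int_{|w|\ge4}|w|^{-a}\mu(\mathrm{d}w)\le1/\eta$.
\end{lem}

\begin{proof}
Otherwise there are counterexamples $(a_n,b_n,\mu_n)$ with $\eta=1/n$. Along a subsequence, $a_n\to a\in[1,2]$ and $\mu_n\to\mu$ vaguely, with
\begin{equation}\label{e:limgrowth}
\mu(B_L)\le C_1L^a\qquad\text{for }L\ge1 .
\end{equation}
The functions $P_n$ are locally equi-Lipschitz, so $P_n\to P$ locally uniformly. For an integer $j\ge1$ and $|w|>4j$, set
\[ G_n^j(w)=\int_{S_w\cap B_j}\big(1-P_n(-h)\big)_+\dd S(h), \]
and define $G^j$ in the same way from $P$. By \eqref{e:k}, there are constants $D_j$ independent of $n$ such that
\begin{equation}\label{e:G}
\int_{|w|>4j}G_n^j(w)\,|w|^{-a_n}\mu_n(\mathrm{d}w)\le D_j,\qquad\int_{|w|>4j}G^j(w)\,|w|^{-a}\mu(\mathrm{d}w)\le D_j .
\end{equation}
The second bound follows from the first, because the integrands are continuous, non-negative and converge locally uniformly.

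\paragraph{One plane.}
For each $j$ we have $\int_{|w|>4j}|w|^{-a_n}\mu_n(\mathrm{d}w)\to\infty$, since the region $4\le|w|\le4j$ contributes a bounded amount. By \eqref{e:G}, we can choose $n_j\to\infty$ and $w_j$ with $|w_j|>4j$ and $G^j_{n_j}(w_j)\le1/j$. We may assume that $w_j/|w_j|\to e$.

For fixed $i$, the caps $S_{w_j}\cap B_i$ converge smoothly to the disc $e^\perp\cap B_i$, and $G^i_{n_j}(w_j)\le G^j_{n_j}(w_j)\to0$. Hence $P\ge1$ on $e^\perp$. In particular,
\begin{equation}\label{e:plane}
\mu(B_1(x))\ge1\qquad\text{for every }x\in e^\perp .
\end{equation}
By \eqref{e:limgrowth}, this is only possible if $a=2$.

\paragraph{The whole space.}
Let $e'\in e^\perp$ be a unit vector and let $\Gamma_j=\{w:|w|>4j,\ |w/|w|-e'|<1/j\}$. For all large $L$, the set $\Gamma_j\cap(B_{2L}\setminus B_L)$ contains at least $c_jL^2$ disjoint unit balls centered on $e^\perp$. Thus \eqref{e:plane} gives
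\[ \int_{\Gamma_j}|w|^{-2}\mu(\mathrm{d}w)=+\infty . \]
By \eqref{e:G}, there is $w_j'\in\Gamma_j$ with $G^j(w_j')\le1/j$. As in the previous step, $P\ge1$ on $(e')^\perp$. These planes cover $\R^3$ as $e'$ varies. Every unit ball therefore has mass at least $1$, which contradicts \eqref{e:limgrowth}.
\end{proof}

From now on, $\eta$ is the number given by Lemma~\ref{l:rigid} for $C_1=C_0+2$. This is legitimate because the constant $C_0$ of Lemma~\ref{l:contact} does not depend on $\eta$. All the constants met so far now depend only on $s$ and $C_b$.

\subsection{Regularity from smallness at one scale}

\begin{prop}[Local regularity]\label{p:local}
There is $\delta>0$, depending only on $s$ and $C_b$, with the following property. Let $f$ be a smooth solution on $J$, $t_1\in J$, $y_1\in\R^3$, $R>0$ and $A_1=A(t_1,y_1,R)$. Assume that $t_1-R^{2s}/A_1\in J$ and
\begin{equation}\label{e:small}
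U(t_1,y_1,R)\le\delta\,A_1R^a .
\end{equation}
Then $M(t_1,y_1,r)\le C\,A_1R^a\,(r/R)^\beta$ for all $r>0$.
\end{prop}

\begin{proof}
The function $A_1^{-1}R^{3-a}f(t_1+tR^{2s}/A_1,\,y_1+Rv)$ is again a smooth solution. We may thus assume that $t_1=0$, $y_1=0$, $R=1$ and $A_1=1$. By Lemma~\ref{l:persist}, \eqref{e:U} and \eqref{e:A}, for all $t\in[-\tau,0]$ we have
\begin{equation}\label{e:apriori}
M(t,0,L)\le C\delta L^\beta\ \text{ for }L\ge1,\qquad c\le\int\frac{f(t,v)\dd v}{\max(1,|v|)^a}\le C .
\end{equation}
We are going to choose three small constants $\kappa\le1$, $\ell_0\le\min(1/9,\tau^{1/s})$ and $\delta$, in this order. We claim that
\begin{equation}\label{e:barrier}
\Psi(t,y,r)<\kappa\,\ell^{2+\beta},\qquad \ell=\ell(t,y,r):=r+|y|^2+|t|^{1/s},
\end{equation}
for all $t\in[-\tau,0)$, $y\in\R^3$ and $r\ge0$. The proposition follows by taking $y=0$, letting $t\to0$ and using \eqref{e:psiM}.

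\paragraph{The contact point.}
Since $r+|y|\le1+\ell$, we get from \eqref{e:apriori} that $\Psi\le C\delta\,\ell^2(1+\ell)^\beta$. If $\delta$ is small in terms of $\kappa$ and $\ell_0$, then \eqref{e:barrier} holds wherever $\ell\ge\ell_0$. This includes the time $t=-\tau$.

Suppose that the claim fails. Then there is a first time $t\in(-\tau,0)$ at which equality holds at some $(y,r)$, with $r>0$ and $\ell<\ell_0$. We apply Lemma~\ref{l:contact} with $\Omega(x)=\kappa x^{2+\beta}$ and $\rho=|y|^2+|t|^{1/s}$, and we use its notation. It gives
\[ r\le\ell\le3r,\qquad |y|\le\sqrt{2r},\qquad m\simeq\kappa\,r^\beta . \]

\paragraph{Lower bound for $\mathcal J$.}
At a first contact time,
\[ \frac{\partial_t\Psi}\Psi\ge(2+\beta)\frac{\partial_t\ell}\ell\ge-C\,r^{-s}. \]
Since $m\,r^\gamma\simeq\kappa\,r^{\eta-2s}$ and $r<\ell_0$, we obtain from \eqref{e:contact}
\begin{equation}\label{e:Jlow}
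\mathcal J\ge-C_0-C\kappa^{-1}r^{s-\eta}\ge-C_0-1,
\end{equation}
provided $\ell_0$ is small in terms of $\kappa$.

\paragraph{Size of $\mathcal A$.}
We have $m\,r^{-a}\mathcal A=\int_{|w-y|\ge4r}f(t,w)|w-y|^{-a}\dd w$, and this integral is comparable to $1$. For the lower bound, note that $M(t,0,6)\le C\delta$. When $\delta$ is small, \eqref{e:apriori} then shows that the region $|w|\ge6$ contributes at least $c$. For the upper bound, the region $|w-y|\ge2$ is controlled by \eqref{e:apriori}. In the region $4r\le|w-y|\le2$ we use \eqref{e:growth}, which reads $M(t,y,L)\le C\kappa L^\beta$ for $L\ge r$, and the fact that $\beta>a$. Therefore
\begin{equation}\label{e:Asize}
\mathcal A\simeq\kappa^{-1}r^{-\eta}.
\end{equation}

\paragraph{The positive part of $\mathcal J$.}
Let $H=r^{-1/2}\ge3$. For $|x|\le H$ we have
\[ \ell(t,y+rx,r)\le\ell+2r|y||x|+r^2|x|^2\le\ell\,\big(1+4\sqrt r\,|x|\big). \]
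Since $P(x)=\Psi(t,y+rx,r)/\Psi(t,y,r)$, the barrier gives $P(x)\le1+C\sqrt r\,|x|$ for these $x$. If $|h|>H$, then $\varphi(v+h)$ vanishes unless $|v|>H-1$, and in that case $\varphi(v)=0$. For $|w|\ge4$, we deduce from \eqref{e:kint}, \eqref{e:far1} and \eqref{e:growth} that
\begin{align*}
\int\big(P(-h)-1\big)_+k_w(\mathrm{d}h)
&\le C|w|^{-a}\Big(\sqrt r\,H^{1-2s}+\int_{|v|>H-1}|v|^{-2-2s}\mu(\mathrm{d}v)\Big)\\
&\le C|w|^{-a}\big(r^s+H^{\beta-2-2s}\big)\le C|w|^{-a}r^{s/2}.
\end{align*}
By \eqref{e:Asize}, the integral of this quantity with respect to $\mu$ over $|w|\ge4$ is at most $C\kappa^{-1}r^{s/2-\eta}$. This is less than $1$ if $\ell_0$ is small in terms of $\kappa$.

\paragraph{Conclusion.}
Combining the last bound with \eqref{e:Jlow}, we get
\[ \int_{|w|\ge4}\int\big(1-P(-h)\big)_+k_w(\mathrm{d}h)\,\mu(\mathrm{d}w)\le C_0+2 . \]
In view of \eqref{e:growth}, Lemma~\ref{l:rigid} applies and yields $\mathcal A\le1/\eta$. On the other hand, $\mathcal A\ge c/\kappa$ by \eqref{e:Asize}, with $c$ independent of $\kappa$, $\ell_0$ and $\delta$. This is a contradiction if $\kappa<c\,\eta$.
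\end{proof}

\section{Global regularity}\label{s:global}

We set
\[ \eps=\min(\eta,\delta/2). \]
This number depends only on $s$ and $C_b$. In this section, the other constants may also depend on the quantities listed in Theorem~\ref{t:crit}.

\subsection{Proof of the supercritical criterion}

\begin{proof}[Proof of Theorem~\ref{t:crit}]
We improve \eqref{e:morrey} to a subcritical bound and then apply the maximum principle.

\paragraph{Moments.}
We have $0<-\gamma-1=a+2s-1<a-\eps$. Hence \eqref{e:morrey} and the conservation of mass bound $f\ast|\cdot|^{\gamma+1}$ in $L^\infty$. For $k\ge1$, \eqref{e:weak} and \eqref{e:kint} give
\[
\frac{\mathrm{d}}{\mathrm{d}t}\int f\jap v^k\dd v\le C_k\iint f(v)f(w)\,|v-w|^{\gamma+1}\big(\jap v^{k-1}+\jap w^{k-1}\big)\dd v\dd w\le C_k\int f\jap v^k\dd v .
\]
So every moment is bounded on $[0,T)$.

\paragraph{Choice of a scale.}
Fix $t\in[t_0/2,T)$ and $y\in\R^3$, and omit them from the notation. By \eqref{e:A}, \eqref{e:morrey} and the bounds on mass and energy,
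\begin{equation}\label{e:Abounds}
c\jap y^{-a}\le A(R)\le CR^{-\eps}\qquad\text{for }0<R\le1 .
\end{equation}
Let $R_0=c'\jap y^{-a/(2s)}$, where $c'\le1$ is so small that $R^{2s}/A(R)\le t_0/2$ for all $R\le R_0$.

Suppose that \eqref{e:small} fails for every $R\in[R_1,R_0]$. Since $-RA'(R)=U(R)R^{-a}$, this means that $-RA'>\delta A$ on this interval. Therefore
\[
c\jap y^{-a}(R_0/R_1)^\delta\le A(R_0)\,(R_0/R_1)^\delta\le A(R_1)\le CR_1^{-\delta/2},
\]
which forces $R_1\ge c\jap y^{-2a/\delta}R_0^2$. Consequently \eqref{e:small} holds for some $R\in[c\jap y^{-q},R_0]$, where $q=6/\delta+3/s$. Proposition~\ref{p:local} and \eqref{e:Abounds} then give
\[ M(t,y,r)\le C\,R^{-\eps-\eta}\,r^\beta\le C\jap y^{q}\,r^\beta\qquad\text{for all }r>0 . \]

For $r\le1$, the moment of order $k$ also gives $M(t,y,r)\le C_k\jap y^{-k}$. Let $\beta'=a+\eta/2$ and $j=1+3/s$. Interpolating between the two bounds, with $k$ large, we find $C_2$ such that
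\begin{equation}\label{e:sub}
M(t,y,r)\le C_2\jap y^{-j}\,r^{\beta'}\qquad\text{for }t\in[t_0/2,T),\ y\in\R^3,\ r\le1 .
\end{equation}

\paragraph{Maximum principle.}
We now argue as in \cite{Sil}. Let $F(t)=\max f(t,\cdot)$. This function is locally Lipschitz, and for almost every $t$ we have $F'(t)=Q(f,f)(t,v)$, where $v$ is a maximum point. Let $t\ge t_0/2$ be such a time, with $F=F(t)$ large. Define $r\le1$ by
\[ r^{3-\beta'}=\frac{4C_2\jap v^{1-j}}{\lambda_0F}. \]
By \eqref{e:sub} and Chebyshev's inequality, $|\{f\ge F/2\}\cap B_r(v)|\le\frac{\lambda_0}2\jap v^{-1}r^3$. Hence $f<F/2$ on at least half of $\mathcal C(v)\cap B_r(v)$, and Lemma~\ref{l:cone} yields
\[
\int\big(F-f(v')\big)K(v,v')\dd v'\ge c\,F\jap v^{-a}r^{-2s}\ge c\,F^{1+\frac{2s}{3-\beta'}} .
\]
In the last step we used $2s(j-1)/(3-\beta')\ge3\ge a$.

To bound the other term, let $\varrho=F^{-1/(3-\beta')}$. We use $f\le F$ in $B_\varrho(v)$, the bound \eqref{e:sub} in $B_1(v)\setminus B_\varrho(v)$, and the mass elsewhere. Since $\beta'+\gamma=\eta/2-2s<0$,
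\[
(f\ast|\cdot|^\gamma)(v)\le CF\varrho^{3+\gamma}+C\varrho^{\beta'+\gamma}\le C\,F^{\frac{2s-\eta/2}{3-\beta'}} .
\]
It follows that $F'\le-c\,F^{1+2s/(3-\beta')}$ at almost every $t\ge t_0/2$ where $F$ exceeds a fixed constant. This inequality bounds $F$ on $[t_0,T)$, whatever the value of $F(t_0/2)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $f$ and $T_*$ be given by Theorem~\ref{t:hst}, and suppose that $T_*$ is finite. By (F) and the Sobolev inequality applied to $\sqrt f$,
\[ \|f(t)\|_{L^3}\le C\,I(f(T_*/2))<+\infty\qquad\text{for }t\in[T_*/2,T_*). \]
H\"older's inequality and the conservation of mass give $M(t,y,r)\le C\min(r^2,1)$. Since $0<a-\eps\le2$, condition \eqref{e:morrey} holds on $[T_*/2,T_*)$.

By Theorem~\ref{t:crit}, the solution and all its moments remain bounded as $t\to T_*$. Then so does $\int\jap v^kf^p\dd v$, for all $k\ge0$ and $p\ge1$. This contradicts Theorem~\ref{t:hst}, so $T_*=+\infty$.
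\end{proof}

\end{document}
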